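# A greedy proof of the Di Plinio–Lerner weighted bounds for maximally modulated singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the $A_q$ and $A_p$ bounds of Di Plinio and Lerner for maximally modulated Calderón–Zygmund operators. Attach a good set to each dyadic cube, run through the cubes from large to small, and keep a cube when its good set misses those already kept. The resulting family is sparse by construction, so no Calderón–Zygmund decomposition or packing estimate is needed. The same selection proves the sharp reverse Hölder inequality. The other tools are the maximal theorem, Lebesgue differentiation, and the inequalities of Hölder and Chebyshev.

## 1. Introduction

Let $T$ be a Calderón–Zygmund operator on $\mathbb R^n$. Thus $T$ is bounded on $L^2$, and $Tf(x)=\int K(x,y)f(y)\,dy$ for $x\notin\operatorname{supp}f$, where
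$$
|K(x,y)|\le \frac{c_K}{|x-y|^n},\qquad
|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le \frac{c_K|x-z|^\delta}{|z-y|^{n+\delta}}. \tag{1}
$$
Here $0<\delta\le1$, and the second bound is required when $|x-z|<|z-y|/2$. For a family $\mathcal F$ of real measurable functions, put
$$
T^{\mathcal F}f=\sup_{\phi\in\mathcal F}|T(e^{2\pi i\phi}f)|.
$$
Assume that, for a non-decreasing function $\psi$ on $[2,\infty)$,
$$
\|T^{\mathcal F}f\|_{L^{r,\infty}}\le\psi(r')\|f\|_{L^r},\qquad 1<r\le2. \tag{2}
$$
If $\psi(2)=0$ then $T=0$. So we may multiply $\psi$ by a constant and assume $\psi\ge1$.

Write $\langle f\rangle_{s,Q}=(|Q|^{-1}\int_Q|f|^s)^{1/s}$, with the usual meaning for $s=\infty$, and $\langle f\rangle_Q=\langle f\rangle_{1,Q}$. For $1\le q<\infty$, let
$$
[w]_{A_q}=\sup_Q\,\langle w\rangle_Q\,\langle w^{-1}\rangle_{\frac1{q-1},Q}.
$$
The constant $C$ and the constants implied by $\lesssim$ depend only on $n,c_K,\delta$. The constant $C_p$ may also depend on $p$.

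**Theorem** (Di Plinio–Lerner [DL, Theorem 1.1]). *Assume (2). Let $1<p<\infty$ and $f\in L^p(w)$.*

*(i) If $1\le q<p$, $w\in A_q$ and $\rho=2p/(p-q)$, then*
$$
\|T^{\mathcal F}f\|_{L^p(w)}\le C^q\,p\,\rho^{1/p}\,\psi(\rho)\,[w]_{A_q}\|f\|_{L^p(w)}.
$$

*(ii) If $w\in A_p$, then*
$$
\|T^{\mathcal F}f\|_{L^p(w)}\le C_p\,\psi\Big(c_{n,p}[w]_{A_p}^{\frac1{p-1}}\Big)\,[w]_{A_p}^{\max(1,\frac1{p-1})}\|f\|_{L^p(w)}.
$$

For $q=1$ we have $\rho=2p'$, so (i) contains the bound $Cpp'\psi(3p')[w]_{A_1}$ of [DL]. We do not need the assumption, made there, that the level sets of $T^{\mathcal F}f$ have finite measure. The case $\mathcal F=\{0\}$ of (ii) is Hytönen's $A_2$ theorem [H].

### Earlier proofs

The proof in [DL] uses the local mean oscillation formula and a bound for shifted sparse operators. It then uses extrapolation, the Fefferman–Stein and Coifman–Rochberg inequalities, Buckley's theorem, and sharp reverse Hölder and openness theorems.

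Following Lacey [La] and Lerner [Le1], pointwise sparse bounds for $T^{\mathcal F}$ were obtained by Beltran [Be] and Karagulyan [K]. The simplest route to the theorem that I know in the literature combines three arguments:

- the sparse domination of Lerner and Ombrosi [LO];
- for (i), Li's estimate for sparse operators [Li, §3];
- for (ii), the $A_{p/r}$ estimate of [Le1, Appendix], together with the sharp openness of $A_p$, which comes from the sharp reverse Hölder inequality [Bu, HPR].

The later domination principles in [LLO, DP] also use stopping cubes, and the recent paper [Le2] relies on [LLO].

### What is new

The new ingredient is Lemma 1. A stopping-time argument selects the cubes on which an estimate fails, and must then prove that there are few of them. We make disjointness the selection rule, so this second step disappears. The lemma gives both the sparse bound and the reverse Hölder inequality. Those two statements are known, but to my knowledge these proofs are not.

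| Step | Route described above | This paper |
|---|---|---|
| Sparse family | Calderón–Zygmund decomposition of an exceptional set, packing estimate, infinite iteration | One greedy pass and a finite telescoping sum |
| Reverse Hölder inequality | A separate theorem with its own decompositions | The same greedy pass |
| Part (i) | Adjacent dyadic grids, an $A_\infty$ constant, Carleson embedding | A pointwise inequality and Lemma 4 |
| Part (ii) | Besicovitch maximal theorem, $A_{p/r}$ bound, openness of $A_p$ | A pointwise inequality and Lemma 4 |

Several ideas are borrowed. The greedy rule is that of Vitali's covering lemma. Lerner and Nazarov [LN, §10] call two cubes *linked* when their good sets meet, and use chains of such cubes. The good sets in Section 3, and the comparison at a common good point, come from [LO]. The absorption in Section 4 goes back to Coifman and Fefferman [CF]. Section 5 is a pointwise version of the duality arguments in [CMP, M], and the Hölder step in (i) is Li's.

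### Conventions and the maximal theorem

Since $Tf$ is only defined almost everywhere, the supremum over an uncountable $\mathcal F$ is the essential supremum of the family. For $f\in L^p(w)$, $Tf$ has its usual meaning: it is the a.e. limit of $T(f\mathbf 1_B)$ as the cube $B$ increases to $\mathbb R^n$. We check at the end that this limit exists.

For a weight $u>0$ and $s\ge1$, put
$$
M_s^uh(x)=\sup_{Q\ni x}\Big(\frac1{u(3Q)}\int_Q|h|^su\Big)^{1/s},
$$
and write $M_s$ when $u=1$. The cube $3Q$ in the denominator is a device from [NTV]. With it, the textbook proof of the maximal theorem (Vitali's lemma, then Marcinkiewicz interpolation) needs no doubling assumption. For $s<t<\infty$ it gives
$$
u(\{M_s^uh>\lambda\})\le\lambda^{-s}\int|h|^su,\qquad
\|M_s^uh\|_{L^t(u)}\le2\Big(\frac t{t-s}\Big)^{1/t}\|h\|_{L^t(u)}. \tag{3}
$$

A family $\mathcal S$ of cubes is *sparse* if there are pairwise disjoint measurable sets $G_Q\subset Q$, $Q\in\mathcal S$, with $|G_Q|\ge|Q|/2$.

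## 2. The selection lemma

Let $\mathcal D(Q_0)$ be the family of dyadic subcubes of a half-open cube $Q_0$. Let $\widehat P$ denote the parent of a cube $P\ne Q_0$.

**Lemma 1.** *Suppose a nonempty set $G_Q\subset Q$ is given for each $Q\in\mathcal D(Q_0)$. Write*
$$
P\prec Q\quad\text{if}\quad \widehat P\subset Q\ \text{ and }\ G_{\widehat P}\cap G_Q\ne\emptyset.
$$
*There is a family $\mathcal S\subset\mathcal D(Q_0)$ such that the sets $G_Q$, $Q\in\mathcal S$, are pairwise disjoint, and every $P\ne Q_0$ has a chain*
$$
P=P_0\prec P_1\prec\dots\prec P_k=Q_0,\qquad P_1,\dots,P_k\in\mathcal S. \tag{4}
$$

*Proof.* List the cubes generation by generation, starting with $Q_0$. Put $Q$ into $\mathcal S$ if $G_Q$ is disjoint from the sets of all the cubes selected before it.

Let $P\ne Q_0$. If $\widehat P$ was selected, take $Q=\widehat P$. Otherwise $G_{\widehat P}$ meets $G_Q$ for some $Q$ selected earlier. This $Q$ meets $\widehat P$ and is at least as large, so it contains $\widehat P$. In both cases $P\prec Q\in\mathcal S$, and $Q$ is strictly larger than $P$. Repeat until $Q_0$ is reached. ∎

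In particular, if $|G_Q|\ge|Q|/2$ for all $Q$, then $\mathcal S$ is sparse.

## 3. Sparse domination

Put $Q^*=6\sqrt n\,Q$. Note that $P\subset Q$ implies $P^*\subset Q^*$.

**Proposition 2.** *Let $1<r\le2$ and $f\in L^r_{\rm loc}$. For every cube $Q_0$ there is a sparse family $\mathcal S$ such that*
$$
T^{\mathcal F}(f\mathbf 1_{Q_0^*})\lesssim\psi(r')\sum_{Q\in\mathcal S}\langle f\rangle_{r,Q^*}\mathbf 1_Q\qquad\text{a.e. on }Q_0.
$$

*Proof.* Write $f_Q=f\mathbf 1_{Q^*}$ and $a_Q=\langle f\rangle_{r,Q^*}$ for $Q\in\mathcal D(Q_0)$. We apply $T^{\mathcal F}$ only to the countably many functions $f_Q$ and $f_Q-f_P$. Discard once and for all the null set on which subadditivity or the kernel representation fails for these functions.

With $C_0=4(6\sqrt n)^n$, define
$$
G_Q=\{z\in Q:\ T^{\mathcal F}f_Q(z)\le C_0\psi(r')a_Q,\ \ M_rf_Q(z)\le C_0a_Q\}.
$$
By (2) and (3), each condition fails on a set of measure at most $C_0^{-r}|Q^*|\le|Q|/4$. So $|G_Q|\ge|Q|/2$, and Lemma 1 gives a sparse family $\mathcal S$.

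We claim that $P\prec Q$ implies
$$
a_P\lesssim a_Q\qquad\text{and}\qquad T^{\mathcal F}(f_Q-f_P)\lesssim\psi(r')a_Q\ \text{ on }P. \tag{5}
$$
Let $R=\widehat P$ and pick $z\in G_R\cap G_Q$. Then
$$
a_P\lesssim a_R\lesssim M_rf_Q(z)\lesssim a_Q.
$$
For $x\in P$, split $f_Q-f_P=(f_Q-f_R)+(f_R-f_P)$, and move from $x$ to $z$ in the first piece:
$$
\begin{aligned}
T^{\mathcal F}(f_Q-f_P)(x)\le{}&T^{\mathcal F}f_Q(z)+T^{\mathcal F}f_R(z)\\
&+\int_{Q^*\setminus R^*}|K(x,y)-K(z,y)||f(y)|\,dy+\int_{R^*\setminus P^*}|K(x,y)||f(y)|\,dy.
\end{aligned}
$$
The first two terms are $\lesssim\psi(r')a_Q$, because $z\in G_Q\cap G_R$. In the first integral $|z-y|>2|x-z|$, so (1), summed over dyadic annuli around $z$, bounds it by $CM_rf_Q(z)\lesssim a_Q$. By the size bound in (1), the second integral is $\lesssim a_R\lesssim a_Q$. This proves (5).

Almost every $x\in Q_0$ lies in some $G_P$ with $P\ne Q_0$. Indeed, the remaining points occupy at most half of every proper dyadic subcube, so they form a null set by Lebesgue differentiation. For $x\in G_P$, telescope along the chain (4) and use (5):
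$$
T^{\mathcal F}f_{Q_0}(x)\le T^{\mathcal F}f_P(x)+\sum_{j=1}^kT^{\mathcal F}(f_{P_j}-f_{P_{j-1}})(x)
\lesssim\psi(r')\Big(a_P+\sum_{j=1}^ka_{P_j}\Big).
$$
Here $a_P\lesssim a_{P_1}$, and $P_1,\dots,P_k$ are distinct cubes of $\mathcal S$ containing $x$. ∎

## 4. The reverse Hölder inequality

Let $u\in A_t$, let $B$ be a cube, and let $0<\theta<1$. Each of the inequalities
$$
u(x)\le\theta^{-1}\langle u\rangle_B, \tag{6}
$$
$$
\langle u\rangle_B\le\theta^{1-t}[u]_{A_t}\,u(x) \tag{7}
$$
holds for all $x\in B$ outside a set of measure at most $\theta|B|$. This is Chebyshev's inequality, applied to $u$ for (6) and to $u^{-1/(t-1)}$ for (7). When $t=1$, (7) holds a.e. by definition.

The next lemma is needed only for part (ii).

**Lemma 3.** *Let $u\in A_t$. Put $L=4^{t-1}[u]_{A_t}$, $D=4\cdot6^n$ and $\varepsilon=1/(8DL)$. Then $\langle u\rangle_{1+\varepsilon,Q_0}\le2\langle u\rangle_{Q_0}$ for every cube $Q_0$.*

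*Proof.* Apply Lemma 1 to
$$
G_Q=\{z\in Q:\ M_1(u\mathbf 1_Q)(z)\le4\langle u\rangle_Q,\ \ \langle u\rangle_Q\le Lu(z)\}.
$$
By (3) and (7), $|G_Q|\ge|Q|/2$. If $P\prec Q$, then $\widehat P$ contains a point $z\in G_Q$, and so
$$
\langle u\rangle_P\le6^nM_1(u\mathbf 1_Q)(z)\le D\langle u\rangle_Q.
$$
Fix $N>0$ and let $\Phi(\lambda)=\min(\lambda,N)^\varepsilon$. Since $D^\varepsilon\le1+D\varepsilon$, we get
$$
\Phi(\langle u\rangle_P)-\Phi(\langle u\rangle_Q)\le D\varepsilon\,\Phi(\langle u\rangle_Q)\qquad(P\prec Q).
$$
Sum this along the chain (4), and let $P$ shrink to a point. The result is
$$
\Phi(u)\le\langle u\rangle_{Q_0}^\varepsilon+D\varepsilon\sum_{Q\in\mathcal S}\Phi(\langle u\rangle_Q)\mathbf 1_Q\qquad\text{a.e. on }Q_0.
$$
Now integrate against $u$. The second condition defining $G_Q$ gives $u(Q)\Phi(\langle u\rangle_Q)\le2L^{1+\varepsilon}\int_{G_Q}u\Phi(u)$. The sets $G_Q$, $Q\in\mathcal S$, are disjoint, so
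$$
\int_{Q_0}u\Phi(u)\le|Q_0|\langle u\rangle_{Q_0}^{1+\varepsilon}+2D\varepsilon L^{1+\varepsilon}\int_{Q_0}u\Phi(u).
$$
The integral is finite, and $2D\varepsilon L^{1+\varepsilon}\le\frac14L^{1/L}\le\frac12$. Absorb the last term and let $N\to\infty$. ∎

## 5. Proof of the theorem

Put $\widetilde Q=3Q^*$ and fix $\theta=\frac18(18\sqrt n)^{-n}$, so that $\theta|\widetilde Q|=|Q|/8$. As before, $a_Q=\langle f\rangle_{r,Q^*}$. The exponent $r$ will be chosen separately in (i) and (ii).

**Lemma 4.** *Suppose that $F\ge0$ and that, for every cube $Q$,*
$$
a_Q\langle w\rangle_{\widetilde Q}\le F(x)\,w(x)^{1/p'} \tag{8}
$$
*for all $x\in Q$ outside a set of measure at most $|Q|/4$. Then every sparse family $\mathcal S$ satisfies*
$$
\Big\|\sum_{Q\in\mathcal S}a_Q\mathbf 1_Q\Big\|_{L^p(w)}\lesssim p\,\|F\|_{L^p}.
$$

*Proof.* Let $g\ge0$ and $\|g\|_{L^{p'}(w)}=1$. For $x\in Q$,
$$
\int_Qgw\le w(3Q)\,M_1^wg(x)\lesssim|Q|\,\langle w\rangle_{\widetilde Q}\,M_1^wg(x).
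$$
Inequality (8) holds on a subset of $G_Q$ of measure at least $|Q|/4$. Average over this subset, sum over $Q$, and use Hölder's inequality and (3):
$$
\sum_{Q\in\mathcal S}a_Q\int_Qgw\lesssim\sum_{Q\in\mathcal S}\int_{G_Q}F\,(M_1^wg)\,w^{1/p'}
\le\|F\|_{L^p}\|M_1^wg\|_{L^{p'}(w)}\le2p\,\|F\|_{L^p}.
$$
The lemma follows by duality. ∎

We now find $r$ and $F$ in each case.

**Case (i).** Take
$$
r=\frac{2p}{p+q},\qquad s=\frac{2p}{p-q+2}.
$$
Then $1<r<2$, $r'=\rho$, $r\le s<p$ and $\frac1r=\frac1s+\frac{q-1}p$. For $x\in Q$, Hölder's inequality gives
$$
a_Q\lesssim\langle fw^{1/p}\rangle_{s,\widetilde Q}\,\langle w^{-1}\rangle_{\frac1{q-1},\widetilde Q}^{1/p}
\lesssim M_s(fw^{1/p})(x)\,[w]_{A_q}^{1/p}\,\langle w\rangle_{\widetilde Q}^{-1/p}.
$$
Multiply by $\langle w\rangle_{\widetilde Q}$, and apply (7) to the resulting factor $\langle w\rangle_{\widetilde Q}^{1/p'}$. This proves (8) with
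$$
F=C\theta^{1-q}[w]_{A_q}\,M_s(fw^{1/p}).
$$
Since $\frac p{p-s}=\frac{p-q+2}{p-q}\le\rho$, (3) yields
$$
\|F\|_{L^p}\le C^q\rho^{1/p}[w]_{A_q}\|f\|_{L^p(w)}. \tag{9}
$$

**Case (ii).** Let $\sigma=w^{1-p'}$ and $h=f/\sigma$. Then $\|h\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$ and $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. Let $\varepsilon$ be given by Lemma 3 for $\sigma\in A_{p'}$. Put $s=(p+1)/2$, and define $r$ by $r'=s'(1+1/\varepsilon)$. Then
$$
2<r'\le c_{n,p}[w]_{A_p}^{\frac1{p-1}},\qquad \frac1r=\frac1s+\frac1{s'(1+\varepsilon)}. \tag{10}
$$
Write $f=h\sigma^{1/s}\cdot\sigma^{1/s'}$. For $x\in Q$, Hölder's inequality and Lemma 3 give
$$
a_Q\le\langle|h|^s\sigma\rangle_{Q^*}^{1/s}\,\langle\sigma\rangle_{1+\varepsilon,Q^*}^{1/s'}
\lesssim\langle\sigma\rangle_{\widetilde Q}\,M_s^\sigma h(x).
$$
By (6), for $x\in Q$ outside a set of measure at most $|Q|/4$, both of the numbers
$$
\alpha=\frac{\langle w\rangle_{\widetilde Q}}{\theta\,w(x)},\qquad
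\beta=\frac{\langle\sigma\rangle_{\widetilde Q}}{\theta\,\sigma(x)}
$$
are at least $1$. Put $m=\max(1,\frac1{p-1})$. Since $w\sigma^{p-1}=1$,
$$
\alpha\beta\le(\alpha\beta^{p-1})^m\le\theta^{-pm}[w]_{A_p}^m.
$$
At these points, therefore, $\langle w\rangle_{\widetilde Q}\langle\sigma\rangle_{\widetilde Q}\le C_p[w]_{A_p}^m\,w(x)\sigma(x)$. As $w\sigma=\sigma^{1/p}w^{1/p'}$, this proves (8) with
$$
F=C_p[w]_{A_p}^m\,\sigma^{1/p}M_s^\sigma h.
$$
Since $s<p$, (3) yields
$$
\|F\|_{L^p}\le C_p[w]_{A_p}^m\|f\|_{L^p(w)}. \tag{11}
$$

**Conclusion.** In both cases every $a_Q$ is finite, so $f\in L^r_{\rm loc}$. Lemma 4, applied to the sparse family $\{2^jQ\}_{j\ge0}$, shows that $\sum_ja_{2^jQ}<\infty$. Hence $\int|f(y)|(1+|y|)^{-n}dy<\infty$. By (1), the limit defining each $T(e^{2\pi i\phi}f)$ therefore exists a.e.

With $Q_k=[-k,k)^n$, it follows that
$$
T^{\mathcal F}f\le\liminf_{k\to\infty}\mathbf 1_{Q_k}T^{\mathcal F}(f\mathbf 1_{Q_k^*})\qquad\text{a.e.}
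$$
Fatou's lemma, Proposition 2 and Lemma 4 now give
$$
\|T^{\mathcal F}f\|_{L^p(w)}\lesssim p\,\psi(r')\,\|F\|_{L^p}.
$$
With (9) and $r'=\rho$, this is (i). With (10), (11) and the monotonicity of $\psi$, it is (ii). ∎
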